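\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Grothendieck permutations via chains of bumps]
{Grothendieck permutations with fewer shenanigans:\\
Limit shape and fluctuations via chains of bumps}
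\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morales, Panova, Petrov, and Yeliussizov showed that the permutation
obtained by reducing a random pipe dream has an explicit limit shape
and Tracy--Widom GUE fluctuations. We give a short proof of both
statements from the definitions. For every tiling, the height function
is the positive part of a shifted longest chain length. A martingale
expresses the law of this length as a determinant, and one elementary
inequality on circles controls the passage to the Airy kernel. The
proof needs no vertex models, RSK correspondence, Schur functions, or
determinantal point processes, and it quotes no limit theorem for a
particle system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Schubert calculus to longest chains}

Grothendieck polynomials represent Schubert classes in the $K$-theory
of the flag variety, and they are generating functions of tilings
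called pipe dreams. Their specializations therefore define probability
measures on permutations, which can be sampled by tossing a coin for
each tile. Morales, Panova, Petrov, and Yeliussizov \cite{MPPY}
determined what a large sample looks like. It is close to a
deterministic permuton, and its height function fluctuates in the same
way as the largest eigenvalue of a Gaussian Hermitian matrix.

In this note we prove their theorem by elementary means. The starting
point is that each value of the height function solves a longest
increasing subsequence problem in a rectangle. In this description the
reduction of the pipe dream disappears, and the staircase boundary
leaves only a truncation at zero.

\subsection{Random pipe dreams}

Fix $p\in(0,1)$ and put $q=1-p$. Index the boxes of a quadrant by
$(i,j)\in\mathbb{Z}_{\ge1}^2$, with rows $i$ counted downward and
columns $j$ counted to the right. Independently, give each box a
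\emph{cross} with probability $p$ or a \emph{bump} with probability
$q$. A cross joins the left edge of its box to the right edge, and the
bottom to the top. A bump joins the left edge to the top, and the
bottom to the right.

The \emph{pipe dream of order $n$} consists of the tiles with
$i+j\le n$, together with half bumps joining left to top in the boxes
with $i+j=n+1$. It has $n$ pipes. The pipe of \emph{color} $i$ enters
row $i$ from the left and travels up and to the right.

\begin{definition}
Visit the columns from left to right, each from bottom to top, and turn
a cross into a bump whenever the two pipes entering it have crossed
earlier. After this \emph{reduction}, let $\mathbf{w}(j)$ be the color
leaving the top of column $j$. Then $\mathbf{w}\in S_n$ is the
\emph{Grothendieck random permutation}. Its \emph{height function} is
\[
H(x,y)\coloneqq\#\{1\le j\le n\colon j\ge y,\ \mathbf{w}(j)\ge x\}.
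\]
\end{definition}

\subsection{Limit shape and fluctuations}

For $\sx,\sy\ge0$, write
\[
\alpha\coloneqq\sqrt{\sx}-\sqrt{q\sy},\qquad
\beta\coloneqq\sqrt{\sy}-\sqrt{q\sx},
\]
and let $\mathscr{K}\coloneqq\{q\sx<\sy<\sx/q\}$ be the cone in which
both are positive. In $\mathscr{K}$, set
\begin{equation}\label{eq:constants}
\ell(\sx,\sy)\coloneqq\frac{2\sqrt{q\sx\sy}-q(\sx+\sy)}{p}
=\sx-\frac{\alpha^2}{p}=\sy-\frac{\beta^2}{p},
\qquad
\sigma(\sx,\sy)\coloneqq
\frac{q^{1/6}(\alpha\beta)^{2/3}}{p\,(\sx\sy)^{1/6}}.
\end{equation}
Outside $\mathscr{K}$, set $\ell(\sx,\sy)\coloneqq\min(\sx,\sy)$. By
\eqref{eq:constants}, the function $\ell$ is continuous, and hence so is
\begin{equation}\label{eq:h}
\mathsf{h}^\circ(\sx,\sy)\coloneqq
\max\bigl(0,\,1-\sx-\sy+\ell(\sx,\sy)\bigr),\qquad(\sx,\sy)\in[0,1]^2.
\end{equation}
The curved part of this surface lies over
$\mathscr{C}\coloneqq\{(\sx,\sy)\in\mathscr{K}\cap[0,1]^2\colon
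\mathsf{h}^\circ(\sx,\sy)>0\}$.

Recall that the Tracy--Widom GUE law \cite{TW} is the probability
distribution on $\mathbb{R}$ with distribution function
\begin{equation}\label{eq:F2}
F_2(r)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{[0,\infty)^m}
\det\bigl[K_{\Ai}(r+u_i,r+u_j)\bigr]_{i,j=1}^m\,du_1\cdots du_m,
\end{equation}
where
\[
K_{\Ai}(u,v)=\int_0^\infty\Ai(u+w)\Ai(w+v)\,dw,\qquad
\Ai(u)=\frac1{2\pi}\int_{\mathbb{R}}e^{(1+\ii t)^3/3-u(1+\ii t)}\,dt.
\]

\begin{theorem}[{\cite[Theorem~1.5]{MPPY}}]\label{thm:main}
Let $p\in(0,1)$ and $n\to\infty$.
\begin{enumerate}[\bf 1.]
\item For every $(\sx,\sy)\in[0,1]^2$, we have
$n^{-1}H(\lfloor n\sx\rfloor,\lfloor n\sy\rfloor)\to
\mathsf{h}^\circ(\sx,\sy)$ in probability.
\item For every $(\sx,\sy)\in\mathscr{C}$ and $r\in\mathbb{R}$,
\[
\Prob\left(
\frac{H(\lfloor n\sx\rfloor,\lfloor n\sy\rfloor)
-n\,\mathsf{h}^\circ(\sx,\sy)}{\sigma(\sx,\sy)\,n^{1/3}}\le r\right)
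\to F_2(r).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of notation]
Formula \eqref{eq:h} combines the four cases of
\cite[Lemma~4.1]{MPPY}. It gives $1-\sy$ and $1-\sx$ on the two sides
of the cone. Inside the cone it gives the positive part of
$1+(2\sqrt{q\sx\sy}-\sx-\sy)/p=1-\sy-\alpha^2/p$, which changes sign on
the elliptic arc $\sqrt{\sx}=\sqrt{q\sy}+\sqrt{p(1-\sy)}$.

The fluctuation result is established in \cite[Section~4.3]{MPPY} on the
same region $\mathscr{C}$. The constant called $\mathsf{v}(\sx,\sy)$
there simplifies to $1/\sigma$ upon substituting
$1-\sx-\mathsf{h}^\circ=\beta^2/p$. That section obtains
$\Prob(H\le n\mathsf{h}^\circ+rn^{1/3})\to F_2(r\mathsf{v})$, in
agreement with part~2. Accordingly, $\mathsf{v}$ in the denominator of
\cite[Theorem~1.5]{MPPY} should be read as $1/\mathsf{v}$.
\end{remark}

\subsection{Earlier proofs and our approach}

The proof in \cite{MPPY} passes from pipe dreams to a colored
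stochastic six-vertex model, and then to the totally asymmetric simple
exclusion process (TASEP) with geometric jumps and a moving exit
boundary. It next quotes the relation between TASEP and Schur measures,
and the determinantal structure of the latter \cite{Oko}. It ends with
a steepest descent analysis of a double contour integral, for whose
estimates it refers to the literature. Defant \cite{Def} removes the
vertex model and treats more general shapes, while still relying on the
asymptotics of TASEP. Tikhonov \cite{Tik} obtains the limit shape for a
deformed model from limit theorems for the stochastic six-vertex model.

Our proof has three steps.
\begin{enumerate}[$\bullet$]
\item For every tiling, $H(a+1,b+1)=\max(0,n-a-b+L(a,b))$, where
$L(a,b)$ is the length of the longest chain of bumps in an $a\times b$
rectangle (Proposition~\ref{prop:chain}).
\item The probability $\Prob(L(a,b)\le k)$ is the initial value of a
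martingale given by a determinant (Proposition~\ref{prop:toeplitz}).
Separating two residues puts it in Fredholm form.
\item The kernel is built from two single integrals over circles. One
inequality (Lemma~\ref{lem:circle}) gives a Gaussian bound on the whole
of each circle, so dominated convergence applies.
\end{enumerate}
The variable $L(a,b)$ is classical and its limit law is known. What we
contribute is the reduction of Theorem~\ref{thm:main} to that law,
together with a derivation of the law that is short enough to give with
all its estimates. The precedents for each step are indicated where it
occurs. Apart from the description \eqref{eq:F2} of the Tracy--Widom
distribution, no cited result is used in the proofs.

\subsection{Outline}

Section~\ref{sec:chains} expresses the height function through chains.
Section~\ref{sec:det} computes the law of the longest chain and states
its limit. Theorem~\ref{thm:main} is deduced in
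Section~\ref{sec:limit}. Appendix~\ref{sec:app} contains the asymptotic
analysis.

\section{From pipe dreams to longest chains}\label{sec:chains}

\subsection{Reduction as a local rule}

From now on, the words ``cross'' and ``bump'' refer to the tiles before
reduction, and colors refer to the pipes after reduction.

\begin{lemma}\label{lem:local}
At a bump, the color entering from the left leaves through the top. At
a cross, the larger of the two entering colors leaves through the top.
\end{lemma}

\begin{proof}
Bumps are never changed, so consider a cross. Of the two pipes entering
it, the one of smaller color starts to the northwest of the other. They
trade sides only by crossing, which they do at most once. If the
smaller color enters from the left, they have not yet crossed, so the
tile is kept and the larger color goes from the bottom to the top.
Otherwise they have crossed, so the tile is changed and the larger
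color goes from the left to the top.
\end{proof}

This is the usual sorting rule for the Demazure product, which also
underlies \cite[Section~2]{MPPY}.

\subsection{The height function as a truncated chain length}

\begin{definition}
A \emph{chain} is a sequence of bumps, each strictly above and strictly
to the right of the previous one. For $a,b\ge0$, let $L(a,b)$ be the
largest number of bumps in a chain within the first $a$ rows and the
first $b$ columns of the tiled quadrant.
\end{definition}

Note that $L(a,b)$ does not depend on $n$, and that the rectangle may
extend beyond the staircase.

\begin{proposition}\label{prop:chain}
For every tiling and all $0\le a,b<n$,
\begin{equation}\label{eq:chain}
H(a+1,b+1)=\max\bigl(0,\,n-a-b+L(a,b)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Replace all tiles with $i+j>n$ by bumps. This completes the half bumps
without affecting the $n$ pipes. Call an edge \emph{low} if it carries
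one of the pipes $1,\dots,a$, and call row $a+1-t$ \emph{level} $t$.
For $0\le t\le a$, let $h(t,j)$ be the number of low edges among the
top edges of the first $j$ boxes of level $t$. Then $h(t,0)=0$, and
$h(0,j)=0$ because pipes never move down.

Consider the box at level $t\ge1$ in column $j\ge1$. Let $u$, $v$, and
$\xi$ be the indicators that its bottom edge is low, that its left edge
is not low, and that it is a bump. Exactly one low pipe enters level
$t$ from the left boundary. Counting the low pipes that enter and leave
the first $j-1$ boxes gives the second of the identities
\[
h(t-1,j)=h(t-1,j-1)+u,\qquad h(t,j-1)=h(t-1,j-1)+v,
\]
and the first holds by definition. By Lemma~\ref{lem:local}, the
indicator that the top edge is low equals $(1-v)\max(u,\xi)$. Hence
$h(t,j)=h(t-1,j-1)+\max(u,v,\xi)$, that is,
\[
h(t,j)=\max\bigl(h(t-1,j),\ h(t,j-1),\ h(t-1,j-1)+\xi\bigr).
\]
The length of the longest chain in levels $1,\dots,t$ and columns
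$1,\dots,j$ satisfies the same recursion and boundary conditions. So
$h(a,b)$ is the length of the longest chain in the $a\times b$
rectangle of the modified tiling.

We claim that $h(a,b)=\max(L(a,b),\,a+b-n)$. We have only added bumps,
so $h(a,b)\ge L(a,b)$. The boxes of the rectangle with $i+j=n+1$ form a
chain, so $h(a,b)\ge a+b-n$. Conversely, a chain inside the staircase
has length at most $L(a,b)$. A chain through a box $(i,j)$ with $i+j>n$
has length at most $(a-i)+1+(b-j)\le a+b-n$. This proves the claim.

Finally, $h(a,b)=\#\{j\le b\colon\mathbf{w}(j)\le a\}$, so
inclusion--exclusion gives $H(a+1,b+1)=n-a-b+h(a,b)$.
\end{proof}

For reduced pipe dreams, the relation between ranks and chains of bumps
appears in the work of Jia and Miller \cite{JM}, following Knutson and
Miller \cite{KM}. For unreduced tilings of a rectangle, it is Tiskin's
description of longest common subsequences by seaweed braids
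\cite{Tis}.

\section{From longest chains to determinants}\label{sec:det}

\subsection{Endpoints of chains}

Fix $a\ge1$, and reveal the levels $t=1,\dots,a$ of the original tiled
quadrant one at a time. For $m\ge1$, let $e_m(t)$ be the leftmost
column in which a chain of length $m$ within levels $1,\dots,t$ can
end. It is almost surely finite for $m\le t$, and is $+\infty$ for
$m>t$. Put $e_m(t)=m$ for $m\le0$. Distinguishing whether or not a
chain uses the new level, we get
\[
e_m(t+1)=\min\bigl(e_m(t),\
\text{first column $>e_{m-1}(t)$ with a bump at level $t+1$}\bigr).
\]
Relabel the endpoints as $X_i(t)\coloneqq e_{t+1-i}(t)$, so that
\[
+\infty=X_0(t)>X_1(t)>X_2(t)>\cdots,\qquad X_i(0)=1-i\quad(i\ge1).
\]
For $i\ge1$, the new position $X_i(t+1)$ is the first column strictly
between $X_i(t)$ and $X_{i-1}(t)$ with a bump at level $t+1$, or
$X_{i-1}(t)$ if there is none. These gaps are disjoint sets of positive
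integers. Hence, given the first $t$ levels, the new positions are
\emph{independent}, and
\begin{equation}\label{eq:step}
X_i(t+1)\stackrel{d}{=}\min\bigl(X_i(t)+G,\,X_{i-1}(t)\bigr),
\qquad\Prob(G=m)=qp^{m-1},\quad m\ge1.
\end{equation}
For $0\le k<a$ we have $X_{a-k}(a)=e_{k+1}(a)$, and so
\begin{equation}\label{eq:event}
\{L(a,b)\le k\}=\{X_{a-k}(a)>b\}.
\end{equation}

Tracking leftmost endpoints is the idea of patience sorting \cite{AD}.
The process $X_i(t)-t$ is a TASEP with geometric jumps, but we need
nothing about it beyond \eqref{eq:step}.

\subsection{A martingale}

Fix integers $0\le k<\min(a,b)$, and set
\[
M\coloneqq a-k,\qquad N\coloneqq b-k,\qquad
g(z)\coloneqq\frac{q^a}{z^N(1-pz)^a}.
\]
Integrals in this section are over a positively oriented circle
centered at $0$ with radius in $(1,1/p)$.

\begin{proposition}\label{prop:toeplitz}
We have
\begin{equation}\label{eq:toeplitz}
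\Prob(L(a,b)\le k)=\det\left[\frac1{2\pi\ii}\oint
g(z)\,(1-z)^{j-i}\frac{dz}{z-1}\right]_{i,j=1}^M.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau(z)\coloneqq\E z^G=qz/(1-pz)$; the series converges absolutely
on the contour. Define the row vectors
\[
f_i^s(x)\coloneqq\left(\frac1{2\pi\ii}\oint
\tau(z)^s\,z^{x+i-b-M-1}(1-z)^{j-i}\frac{dz}{z-1}\right)_{j=1}^M,
\]
and let $Z_t$ be the determinant with rows $f_i^{a-t}(X_i(t))$,
$1\le i\le M$. Since $X_i(0)=1-i$ and $\tau(z)^az^{-b-M}=g(z)$, the
right-hand side of \eqref{eq:toeplitz} is $Z_0$.

First, $Z_a$ is the indicator of the event \eqref{eq:event}. Indeed, if
$X_M(a)>b$, then $X_i(a)+i\ge b+M+1$ for all $i\le M$. The integrands
then have no pole at $0$, and the matrix is lower unitriangular. If
$X_M(a)\le b$, the integrands in the last row have no poles outside the
contour and are $O(z^{-2})$ at infinity, so this row vanishes.

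It remains to show that $\E_tZ_{t+1}=Z_t$, where $\E_t$ is the
expectation given the first $t$ levels. Let $x<y$ be integers. The
event $x+G>y$ has probability $p^{y-x}$, and conditionally on it
$x+G-y$ has the law of $G$. Therefore,
\[
\E z^{\min(x+G,y)}=\tau(z)z^x+p^{y-x}\bigl(1-\tau(z)\bigr)z^y
=\tau(z)\left(z^x+\frac{p^{y-x}}{q}\cdot\frac{1-z}{z}\,z^y\right).
\]
Multiplying the integrand of $f_i^s$ by $(1-z)/z$ lowers $i$ by one.
So \eqref{eq:step} gives
\[
\E_tf_i^s(X_i(t+1))=f_i^{s+1}(X_i(t))
+\frac{p^{X_{i-1}(t)-X_i(t)}}{q}\,f_{i-1}^{s+1}(X_{i-1}(t)),
\]
where the last term is absent for $i=1$. The rows of $Z_{t+1}$ are
conditionally independent, so $\E_tZ_{t+1}$ is the determinant of their
conditional expectations. By the last display, these expectations form
the matrix of $Z_t$ multiplied on the left by a lower unitriangular
matrix. Hence $\E_tZ_{t+1}=Z_t$.
\end{proof}

Determinants of this kind originate in Sch\"utz's solution of TASEP
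\cite{Sch}; see \cite{DW} for geometric jumps. The closest precedent is
due to Johansson \cite{Joh10}, who derives Toeplitz and Fredholm
formulas for geometric last passage percolation without RSK, by
computing transition probabilities and summing them. The martingale
avoids both operations. The idea of checking a determinantal
distribution function against the backward equation appears, for
continuous time TASEP, in \cite{NQR}.

\subsection{Fredholm form}

Let $\Phi(z)\coloneqq(1-z)^Mg(z)$. For integers $s,i,j\ge0$, define
\begin{equation}\label{eq:AB}
A(s)\coloneqq\Res_{z=0}\frac{z^s}{\Phi(1-z)},\qquad
B(s)\coloneqq\Res_{z=0}\frac{\Phi(z)}{(1-z)^{s+2}},\qquad
K(i,j)\coloneqq\sum_{m\ge0}A(i+m)B(m+j).
\end{equation}
We have $A(s)=0$ for $s\ge M$. Thus the sum is finite, and $K(i,j)=0$
for $i\ge M$.

\begin{proposition}\label{prop:fredholm}
We have
$\Prob(L(a,b)\le k)=\det\bigl[\delta_{ij}-K(i,j)\bigr]_{i,j=0}^{M-1}$.
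\end{proposition}

\begin{proof}
Taking residues at $1$ and at $0$, write the matrix in
\eqref{eq:toeplitz} as $U-V$, where
\[
U_{ij}=[z^{i-j}]\,g(1-z),\qquad
V_{ij}=\Res_{z=0}\,(1-z)^{j-i-1}g(z)=B(M-j+i-1).
\]
Here $[z^m]$ denotes a Taylor coefficient at $0$. The Toeplitz matrix
$U$ is lower unitriangular because $g(1)=1$. Lower triangular Toeplitz
matrices multiply as power series do, so
\[
(U^{-1})_{ij}=[z^{i-j}]\,\frac1{g(1-z)}=A(M-i+j-1).
\]
Hence $(U^{-1}V)_{ij}=K(M-i,M-j)$, while
$\det(U-V)=\det(\mathrm{Id}-U^{-1}V)$.
\end{proof}

Dividing out a triangular Toeplitz factor is a familiar device from
proofs of the Borodin--Okounkov identity \cite{BW}. See also \cite{LT}
on determinants of sums of contour integral matrices.

\subsection{Asymptotics of the longest chain}

\begin{theorem}\label{thm:L}
Fix $(\sx,\sy)\in\mathscr{K}$ and $r\in\mathbb{R}$, and let
$\ell,\sigma$ be as in \eqref{eq:constants}. If the integers $a,b,k$
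satisfy
\[
a=n\sx+O(1),\qquad b=n\sy+O(1),\qquad k=n\ell+r\sigma n^{1/3}+O(1),
\]
then $\Prob(L(a,b)\le k)\to F_2(r)$ as $n\to\infty$.
\end{theorem}

We derive Theorem~\ref{thm:L} from Proposition~\ref{prop:fredholm} in
Appendix~\ref{sec:app}. The limit shape $\ell$ is due to
Sepp\"al\"ainen \cite{Sep}. The fluctuations were found by Majumdar and
Nechaev \cite{MN} through a mapping to the model of \cite{Joh00}, and by
Priezzhev and Sch\"utz \cite{PS} through TASEP. In \cite{MN,PS},
$L(a,b)$ is called the Bernoulli matching model.

\section{Limit behavior of the height function}\label{sec:limit}

We now prove Theorem~\ref{thm:main}. Fix $(\sx,\sy)\in[0,1]^2$, and put
$a=\max(\lfloor n\sx\rfloor-1,0)$ and
$b=\max(\lfloor n\sy\rfloor-1,0)$. Then
$H(\lfloor n\sx\rfloor,\lfloor n\sy\rfloor)=H(a+1,b+1)$ is given by
\eqref{eq:chain}.

\subsection{Law of large numbers}

By \eqref{eq:chain} and \eqref{eq:h}, it suffices to show that
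$L(a,b)/n\to\ell(\sx,\sy)$ in probability. In $\mathscr{K}$, this
follows from Theorem~\ref{thm:L}, since $F_2$ is a distribution
function. If $\sx\sy=0$, then $L(a,b)=0=\ell$.

Suppose that $0<\sx\le q\sy$, so that $\ell(\sx,\sy)=\sx$. For $\sy'$
slightly below $\sx/q$, we have $(\sx,\sy')\in\mathscr{K}$ and
\[
L(a,\lfloor n\sy'\rfloor)\le L(a,b)\le a
\]
for large $n$. After division by $n$, the outer terms tend to
$\ell(\sx,\sy')$ and $\sx$. Since $\ell(\sx,\sy')\to\sx$ as
$\sy'\uparrow\sx/q$, the claim follows. The case $0<\sy\le q\sx$ is the
same with the two coordinates exchanged. This proves part~1.

\subsection{Fluctuations}

Let $(\sx,\sy)\in\mathscr{C}$. The threshold
$n\mathsf{h}^\circ+r\sigma n^{1/3}$ is positive for large $n$. By
\eqref{eq:chain}, the height $H(a+1,b+1)$ is then at most this
threshold exactly when
\[
L(a,b)\le\bigl\lfloor n\mathsf{h}^\circ+r\sigma n^{1/3}\bigr\rfloor-n+a+b
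=n\ell+r\sigma n^{1/3}+O(1).
\]
Theorem~\ref{thm:L} now gives part~2. \qed

\begin{remark}
The truncation in \eqref{eq:chain} also describes the rest of
$\mathscr{K}\cap[0,1]^2$. On the elliptic arc, where
$1-\sx-\sy+\ell=0$, the variable $H/(\sigma n^{1/3})$ converges in
distribution to the positive part of a Tracy--Widom GUE variable.
Beyond the arc, $H=0$ with probability tending to one.
\end{remark}

\appendix

\section{The Tracy--Widom limit from two single integrals}\label{sec:app}

Here we prove Theorem~\ref{thm:L}. In $\mathscr{K}$ we have
$\ell<\min(\sx,\sy)$ and
$p\ell=\sqrt q\,(\alpha\sqrt{\sy}+\beta\sqrt{\sx})>0$, so
Proposition~\ref{prop:fredholm} applies for large $n$. The positive
constants $C,\delta$ below are independent of $n$ and of the arguments
of the functions being bounded.

\subsection{The critical point}

Put
\[
z_c\coloneqq\frac{\beta}{p\sqrt{\sy}},\qquad\text{so that}\qquad
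\rho\coloneqq1-z_c=\frac{\sqrt q\,\alpha}{p\sqrt{\sy}},\qquad
1-pz_c=\sqrt{\frac{q\sx}{\sy}}.
\]
In particular, $0<z_c<1$. We have the identity
\[
\frac{\alpha^2}{p(1-z)}+\frac{\beta^2}{pz}-\frac{p\sx}{1-pz}
=\frac{p\sy\,(z-z_c)^2}{z(1-z)(1-pz)},
\]
since both sides vanish at infinity and have the same residues at their
simple poles $0$, $1$, and $1/p$. Up to $O(1)$, we have
$M=n\alpha^2/p-r\sigma n^{1/3}$ and $N=n\beta^2/p-r\sigma n^{1/3}$.
Hence, uniformly in a complex neighborhood of $z_c$,
\begin{equation}\label{eq:logder}
\frac{\Phi'(z)}{\Phi(z)}=-\frac M{1-z}-\frac Nz+\frac{pa}{1-pz}
=-\frac{np\sy\,(z-z_c)^2}{z(1-z)(1-pz)}
+\frac{r\sigma n^{1/3}}{z(1-z)}+O(1).
\end{equation}
The definition of $\sigma$ says that
$\sigma^3=p\sy(z_c\rho)^2/(1-pz_c)$, so we may set
\[
\Lambda\coloneqq\frac{\sigma n^{1/3}}{z_c\rho}
=\left(\frac{np\sy}{z_c\rho(1-pz_c)}\right)^{1/3}.
\]
Then \eqref{eq:logder} gives
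$\frac{d}{d\zeta}\log\Phi(z_c+\zeta/\Lambda)\to r-\zeta^2$, uniformly
on compact subsets of $\mathbb{C}$.

We treat $A$ and $B$ together, by letting $(\Psi(z),z_*)$ stand for
\begin{equation}\label{eq:pairs}
\left(\frac{\Phi(z_c)}{\Phi(1-z)},\ \rho\right)
\qquad\text{or}\qquad
\left(\frac{\Phi(z)}{\Phi(z_c)},\ z_c\right),
\end{equation}
respectively. In both cases $\Psi(z_*)=1$, and integration in $\zeta$
yields
\begin{equation}\label{eq:cubic}
\log\Psi(z_*-\zeta/\Lambda)\to\zeta^3/3-r\zeta
\end{equation}
uniformly on compact sets. The functions are analytic, so their
derivatives converge as well.

\subsection{A bound on circles}

The next lemma controls $\Psi$ on an entire circle by a second
derivative at one point.

\begin{lemma}\label{lem:circle}
Let $\Psi(z)$ be a positive multiple of
$z^{m_0}(1-z)^{m_1}(1-cz)^{m_2}$, where the exponents are integers,
$c<1$, and $cm_2\le0$. Let $0<R<1$, and suppose that
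$D\coloneqq(z\frac{d}{dz})^2\log\Psi(z)\big|_{z=R}\ge0$. Then
\[
|\Psi(Re^{\ii\theta})|\le\Psi(R)
\exp\left(-\frac{(1-R)^2}{(1+R)^2}\,D\,(1-\cos\theta)\right),
\qquad\theta\in\mathbb{R}.
\]
\end{lemma}

\begin{proof}
Put $u=1-\cos\theta$, $d_1=R/(1-R)^2$, and $d_2=cR/(1-cR)^2$. Then
$d_2\le d_1$, $m_2d_2\le0$, and $D=-m_1d_1-m_2d_2$. We have
$|1-cRe^{\ii\theta}|^2=(1-cR)^2(1+2d_2u)$, and likewise
$|1-Re^{\ii\theta}|^2=(1-R)^2(1+2d_1u)$. So for $0\le u<2$,
\[
\frac{d}{du}\log|\Psi(Re^{\ii\theta})|
=\frac{m_1d_1}{1+2d_1u}+\frac{m_2d_2}{1+2d_2u}
\le-\frac{D}{1+2d_1u}\le-\frac{D}{1+4d_1}.
\]
Integrate from $u=0$, and note that $1+4d_1=(1+R)^2/(1-R)^2$. The case
$u=2$ follows by continuity.
\end{proof}

Both functions in \eqref{eq:pairs} have the required form, with
$(c,m_2)=(-p/q,a)$ and $(p,-a)$, respectively. Take
$R\coloneqq z_*-1/\Lambda$. By \eqref{eq:cubic} at $\zeta=1$, we have
$\Psi(R)=O(1)$, $(\log\Psi)'(R)=O(\Lambda)$, and
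$(\log\Psi)''(R)\sim2\Lambda^2$. Thus $D\sim2z_*^2\Lambda^2$, and for
large $n$ the lemma gives
\begin{equation}\label{eq:gauss}
|\Psi(Re^{\ii\theta})|\le Ce^{-\delta\Lambda^2\theta^2},
\qquad|\theta|\le\pi.
\end{equation}

\subsection{Convergence of the determinant}

Let $\lambda\coloneqq\rho\Lambda$, and normalize \eqref{eq:AB} by
\[
\hat A(s)\coloneqq\Lambda\,\Phi(z_c)\,\rho^{-s}A(s),\qquad
\hat B(s)\coloneqq\Lambda\,\Phi(z_c)^{-1}\rho^{s+2}B(s).
\]
The functions whose residues define $A$ and $B$ have no poles in the
open unit disk other than $0$. So $\hat A(s)$ and $\hat B(s)$ both have
the form
\[
\frac{\Lambda}{2\pi}\int_{-\pi}^{\pi}\Psi(z)\,W(z)\,z\,d\theta,
\qquad z=Re^{-\ii\theta},
\]
with $W(z)=(z/\rho)^s$ and $W(z)=(\rho/(1-z))^{s+2}$, respectively. In
the first case $|z|/\rho=1-1/\lambda$, and in the second
$|1-z|/\rho\ge1+1/\lambda$. In both cases
$|W(z)|\le(1+1/\lambda)^{-s}\le2^{-s/\lambda}$ for large $n$. With
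\eqref{eq:gauss}, this gives
\begin{equation}\label{eq:tail}
|\hat A(s)|,\ |\hat B(s)|\le C\,2^{-s/\lambda},\qquad s\ge0.
\end{equation}

Now let $s/\lambda\to u\ge0$, and substitute $\theta=t/(z_*\Lambda)$.
For fixed $t$ we have $z=z_*-(1+\ii t+o(1))/\Lambda$. Hence
$W(z)\to e^{-u(1+\ii t)}$ in both cases, and the limit of $\Psi(z)$ is
given by \eqref{eq:cubic}. By \eqref{eq:gauss}, dominated convergence
applies:
\begin{equation}\label{eq:airy}
\hat A(s),\ \hat B(s)\to\frac1{2\pi}\int_{\mathbb{R}}
e^{(1+\ii t)^3/3-(r+u)(1+\ii t)}\,dt=\Ai(r+u).
\end{equation}

For $u,v\ge0$, put $i=\lfloor\lambda u\rfloor$,
$j=\lfloor\lambda v\rfloor$, and
\[
K_n(u,v)\coloneqq\lambda\rho^{\,j-i}K(i,j)
=\int_0^\infty\hat A(i+\lfloor\lambda w\rfloor)\,
\hat B(\lfloor\lambda w\rfloor+j)\,dw.
\]
By \eqref{eq:tail} and \eqref{eq:airy}, we have
$|K_n(u,v)|\le C\,2^{-u-v}$ and $K_n(u,v)\to K_{\Ai}(r+u,r+v)$. Expand
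the determinant in Proposition~\ref{prop:fredholm} in principal minors.
The factors $\rho^{\,j-i}$ do not change these minors, and $K(i,j)=0$
for $i\ge M$. Therefore,
\[
\Prob(L(a,b)\le k)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{[0,\infty)^m}
\det\bigl[K_n(u_i,u_j)\bigr]_{i,j=1}^m\,du_1\cdots du_m.
\]
By Hadamard's inequality, the $m$-th integrand is at most
$C^mm^{m/2}\,2^{-u_1-\dots-u_m}$ in absolute value. Since
$\sum_mC^mm^{m/2}/m!<\infty$ for every $C$, dominated convergence shows
that the series tends to \eqref{eq:F2}. This proves
Theorem~\ref{thm:L}. \qed

\end{document}
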